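\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Nonexistence above the first eigenvalue]{Nonexistence above the first eigenvalue for supercritical problems of Brezis-Nirenberg type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the critical exponent and $N\geq5$, the problem
\[
-\Delta u=\lambda u+|u|^{p-2}u\ \text{ in }\Omega\subset\mathbb{R}^N,\qquad u=0\ \text{ on }\partial\Omega,
\]
has a nontrivial solution for every $\lambda>0$. We show that this fails for supercritical exponents, even above the first eigenvalue. Fix $p>2$ and let $\Omega$ be a starshaped subdomain of the unit ball $B$. If $N$ is large and $\lambda\leq N^2/3\approx\frac43\lambda_1(B)$, then there is no nontrivial solution unless $\lambda$ is exponentially close to an eigenvalue. Nothing is assumed about the sign, symmetry, energy or Morse index of the solution. In the ball, the passage from existence to nonexistence between the low eigenvalues takes place at $p-2\sim\frac{2}{1-\log2}\frac{\log N}{N}$. We also prove nonexistence between the eigenvalues of Passaseo's domains at the $(k+1)$-st critical exponent, for large $k$. This answers a question of Clapp, Pistoia and Szulkin in these domains.
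\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega$ be a bounded smooth domain in $\mathbb{R}^N$, $N\geq3$, and let $p>2$. We study the set $\mathcal{S}_p(\Omega)$ of those $\lambda\in\mathbb{R}$ for which the problem
\begin{equation}\tag{$\wp_{\lambda,p}$}\label{prob}
\begin{cases}
-\Delta u=\lambda u+|u|^{p-2}u&\text{in }\Omega,\\
\hspace{0.6cm}u=0&\text{on }\partial\Omega
\end{cases}
\end{equation}
has a nontrivial solution $u\in\mathcal{C}^2(\overline\Omega)$. We write $\spec(\Omega)=\{\lambda_1<\lambda_2\leq\cdots\}$ for the Dirichlet spectrum of $-\Delta$, and we set
\[
d:=\frac{2p}{p-2}.
\]
Thus $p$ is supercritical when $d<N$, and it is the $(k+1)$-st critical exponent $2^*_{N,k}:=\frac{2(N-k)}{N-k-2}$ when $d=N-k$.

For subcritical $p$ one has $\mathcal{S}_p(\Omega)=\mathbb{R}$. The critical case goes back to Brezis and Nirenberg \cite{bn}. Cerami, Fortunato and Struwe \cite{cfs} found solutions in an interval to the left of each eigenvalue. Capozzi, Fortunato and Palmieri \cite{cafp} showed that the rest of each spectral gap is covered too: $(0,\infty)\subset\mathcal{S}_p(\Omega)$ if $N\geq5$, and the same holds outside the spectrum if $N=4$. For the three-dimensional ball, Sun, Wei and Yang \cite{swy} recently obtained infinitely many solutions for every $\lambda>0$.

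For supercritical $p$, solutions still bifurcate to the left of each eigenvalue. On the other hand, Pohozaev's identity excludes $\lambda<(1-d/N)\lambda_1$ in starshaped domains. Obstructions of this kind were found in domains with nontrivial topology by Passaseo \cite{pa1,pa2}, and later in \cite{cfp,cps,mp}. They all concern $\lambda<\lambda_1$. Finer information is available for positive solutions in a ball, see \cite{mpe,df,gw}, but these too require $\lambda<\lambda_1$.

Clapp, Pistoia and Szulkin \cite{cps} considered $p=2^*_{N,k}$ in $O(k+1)$-invariant domains. They proved that symmetric ground states exist on an interval $(\lambda^{[k]}_{m,*},\lambda^{[k]}_{m+1})$ to the left of each symmetric eigenvalue, and they asked whether this interval fills the spectral gap, as it does in the critical case. Behind this lies a more basic question: can a supercritical problem be without \emph{any} nontrivial solution for some $\lambda>\lambda_1$? To our knowledge no example was known. The difficulty is that sign changing solutions obey no maximum principle, and they may have large Morse index and concentrate on complicated sets.

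We show that in high dimensions nonexistence is the rule. Let $B_R$ be the ball of radius $R$ centered at $0$, and recall that $\lambda_1(B_R)=(1+o(1))N^2/(4R^2)$ as $N\to\infty$. Define
\[
\Phi(\theta):=-\frac12\int_0^1\log(\theta-t^2)\,dt,\qquad\theta\geq1.
\]
This function is continuous and decreasing, $\Phi(1)=1-\log2$, and $\Phi(\frac43)=1+\frac12\log3-\frac2{\sqrt3}\log(2+\sqrt3)>0.028$.

\begin{theorem}\label{thm:main}
Let $1\leq\theta\leq\frac43$ and $0<\sigma<\Phi(\theta)$. There are constants $C,c>0$, depending only on $\theta$ and $\sigma$, with the following property. If $d\leq cN$, $\Omega\subset B_R$ is starshaped with respect to $0$, and \eqref{prob} has a nontrivial solution for some $\lambda\leq\theta N^2/(4R^2)$, then $\lambda>0$ and
\[
\dist(\lambda,\spec(\Omega))\leq C\lambda\left(e^{-\sigma(p-2)N/2}+e^{-cN}\right).
\]
\end{theorem}

The hypothesis $d\leq cN$ is met by every fixed $p>2$ when $N$ is large. It is also met by $p=2^*_{N,k}$ if $k\geq(1-c)N$. For the unit ball $B$ we obtain the following picture.

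\begin{corollary}\label{cor:ball}
Given $p_0>2$, there are $c>0$ and $N_0$ such that, for $N\geq N_0$ and $p\geq p_0$, the set $\mathcal{S}_p(B)\cap(-\infty,N^2/3]$ is covered by at most $N^2$ intervals of length $e^{-cN}$, and it has at least $N/20$ connected components.
\end{corollary}

So the theorem of Capozzi, Fortunato and Palmieri has no supercritical counterpart. We can also locate the exponent at which it breaks down. Set
\[
\kappa_*:=\frac{2}{1-\log2}=6.51\ldots
\]

\begin{theorem}\label{thm:threshold}
Let $\Omega=B$. For each positive $\kappa\neq\kappa_*$ there are $\theta>1$, $\delta>0$ and $N_0$ such that the following hold for $N\geq N_0$ and $\lambda\in[\lambda_1,\theta N^2/4]$.
\begin{enumerate}
\item[(a)] If $\kappa<\kappa_*$ and $2<p\leq2+\kappa\frac{\log N}N$, then \eqref{prob} has a nontrivial solution.
\item[(b)] If $\kappa>\kappa_*$, $p\geq2+\kappa\frac{\log N}N$ and $\dist(\lambda,\spec(B))\geq N^{1-\delta}$, then \eqref{prob} has only the trivial solution.
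\end{enumerate}
\end{theorem}

Since $\lambda_2-\lambda_1\geq N-1$, statement (b) applies to all but a vanishing fraction of $(\lambda_1,\lambda_2)$.

Finally, we turn to the setting of \cite{cps}. Fix $n\geq3$ and $0<\alpha<\beta$, and let $\Theta\subset\mathbb{R}^n$ be the open ball which has the segment $[\alpha,\beta]\times\{0\}$ as a diameter. Passaseo's domains are
\[
\Omega_k:=\{(y,z)\in\mathbb{R}^{k+1}\times\mathbb{R}^{n-1}:(|y|,z)\in\Theta\}\subset\mathbb{R}^N,\qquad N=n+k.
\]
The $O(k+1)$-invariant eigenvalues of $\Omega_k$ are denoted by $\lambda^{[k]}_m$. For each fixed $m$ they satisfy $\lambda^{[k]}_m=(1+o(1))N^2/(4\beta^2)$ as $k\to\infty$.

\begin{theorem}\label{thm:torus}
There are $\theta>1$, $c>0$ and $k_0$, depending only on $\Theta$, such that the following holds for $k\geq k_0$, $p\geq2^*_{N,k}$ and $\lambda\leq\theta N^2/(4\beta^2)$. If \eqref{prob} has a nontrivial solution $u$ in $\Omega_k$, then
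\[
|\lambda-\mu|\leq e^{-ck}\qquad\text{for some }\mu\in\spec(\Omega_k).
\]
If $u$ is $O(k+1)$-invariant, then $\mu$ can be chosen among the $\lambda^{[k]}_m$.
\end{theorem}

Only polynomially many distinct eigenvalues lie in this range. In particular we obtain $\lambda^{[k]}_{1,*}>\lambda^{[k]}_1$ for large $k$, see Corollary \ref{cor:gs}.

Both nonexistence theorems rest on one idea. A family of weighted Pohozaev inequalities forces every solution to grow exponentially, on average, towards the center of the domain. The same inequalities bound its average size near the center. Hence the solution is exponentially small in $L^2$. Although it may still be large on small sets, this is enough to make $\lambda$ an approximate eigenvalue.

The underlying identity is that of Pucci and Serrin \cite{ps}. Singular weights of the kind we use are familiar from Morawetz's estimates \cite{mo} and from Pacard's monotonicity formula \cite{pac}, and our growth estimate is akin to Almgren's monotonicity of the frequency.

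In Section \ref{sec:small} we show that solutions of small mass occur only near the spectrum. Theorem \ref{thm:main} is proved in Section \ref{sec:star}, the results for the ball in Section \ref{sec:ball}, and Theorem \ref{thm:torus} in Section \ref{sec:torus}. Section \ref{sec:open} lists some open questions.

\section{Solutions of small mass}\label{sec:small}

For $\lambda>0$ we replace $u$ by $\lambda^{-1/(p-2)}u$ and work with the equivalent problem
\begin{equation}\label{norm}
-\Delta u=\lambda\left(u+|u|^{p-2}u\right)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega.
\end{equation}
We write $|\cdot|_q$ for the $L^q$-norm and $H_t(x):=(4\pi t)^{-N/2}e^{-|x|^2/4t}$ for the heat kernel, so that
\begin{equation}\label{heat}
|H_t|_r=(4\pi t)^{-\frac N2(1-\frac1r)}\,r^{-\frac N{2r}}.
\end{equation}
Our unit of volume is
\[
V_\lambda:=\left(\frac{\pi eN}{2\lambda}\right)^{N/2}.
\]
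Since $|B_R|\leq(2\pi eR^2/N)^{N/2}$, we have
\begin{equation}\label{vol}
|B_R|\leq\theta^{N/2}V_\lambda\qquad\text{if }0<\lambda\leq\frac{\theta N^2}{4R^2}.
\end{equation}

The first lemma is a standard use of the heat semigroup, in which we keep track of the dimension.

\begin{lemma}\label{lem:hyper}
For each $\varepsilon>0$ there is $q>2$, depending only on $\varepsilon$, with the following property. If $\lambda>0$ and $v$ is a linear combination of Dirichlet eigenfunctions of $\Omega$ with eigenvalues at most $e^\varepsilon\lambda$, then
\[
|v|_q\leq K^{\frac12-\frac1q}|v|_2,\qquad\text{where }K:=e^{\varepsilon N}/V_\lambda.
\]
\end{lemma}

\begin{proof}
Set $\Lambda:=e^\varepsilon\lambda$, $s:=\frac12-\frac1q$ and $\frac1r:=1-s$. For $t>0$, $v$ is the image under the Dirichlet heat semigroup at time $t$ of a function $g$ with $|g|_2\leq e^{\Lambda t}|v|_2$. Hence $|v|\leq H_t*|g|$, where $g$ is extended by zero. The sharp Young inequality \cite{be,bl} states that
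\[
\big|H_t*|g|\big|_q\leq(A_rA_{q'})^N|H_t|_r|g|_2,\qquad\text{where }A_r^2:=r^{1/r}(r')^{-1/r'}.
\]
By \eqref{heat}, $A_r^N|H_t|_r=(s/4\pi t)^{Ns/2}$. Taking $t=Ns/(2\Lambda)$ we get
\[
|v|_q\leq\left(A_{q'}^{2/s}\,\frac{e\Lambda}{2\pi N}\right)^{Ns/2}|v|_2.
\]
Now $A_{q'}^2=(\frac12+s)^{-(\frac12+s)}(\frac12-s)^{\frac12-s}$, so $A_{q'}^{2/s}\to4e^{-2}$ as $s\to0$. It suffices to fix $q>2$ with $A_{q'}^{2/s}\leq4e^{\varepsilon-2}$.
\end{proof}

The cut-off function in the next statement will be needed only in Section \ref{sec:torus}.

\begin{proposition}\label{prop:small}
For each $\varepsilon\in(0,1)$ there are $C,c>0$, depending only on $\varepsilon$, with the following property. Let $u$ solve \eqref{norm}, let $\chi\in\mathcal{C}^2(\overline\Omega)$ satisfy $0\leq\chi\leq1$, and set
\[
U:=\chi u,\qquad h:=-2\nabla\chi\cdot\nabla u-u\Delta\chi.
\]
Assume that $U\neq0$ and that, for some $\sigma>0$ and $M\geq1$,
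\begin{enumerate}
\item[(i)] $|U|_2^2\leq e^{-(\sigma+3\varepsilon)N}V_\lambda$,
\item[(ii)] $|\nabla U|_2^2\leq e^{\varepsilon/2}\lambda|U|_2^2$ and $\int_\Omega\chi|u|^p\leq M|U|_2^2$,
\item[(iii)] $|h|_2\leq M\lambda|U|_2$, and $h=0$ outside a set $E$ with $|E|\leq e^{-2\varepsilon N}V_\lambda$.
\end{enumerate}
Then there is an eigenvalue $\mu$, whose eigenspace is not orthogonal to $U$, such that
\[
|\lambda-\mu|\leq CM\lambda\left(e^{-\sigma(p-2)N/2}+e^{-cN}\right).
\]
\end{proposition}

\begin{proof}
Write $U=\sum_\mu U_\mu$, where $U_\mu$ is the projection of $U$ onto the eigenspace of $\mu$. Set $\delta:=\min\{|\mu-\lambda|:U_\mu\neq0\}$,
\[
v:=\sum_{\mu\leq e^\varepsilon\lambda}\operatorname{sign}(\mu-\lambda)\,U_\mu,\qquad\mathcal{Q}(w):=\int_\Omega(\nabla U\cdot\nabla w-\lambda Uw).
\]
Then $|v|_2\leq|U|_2$. By (ii), $\sum_{\mu>e^\varepsilon\lambda}|U_\mu|_2^2\leq e^{-\varepsilon/2}|U|_2^2$, and therefore
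\begin{equation}\label{lower}
\mathcal{Q}(v)\geq\delta\,(1-e^{-\varepsilon/2})\,|U|_2^2.
\end{equation}
To bound $\mathcal{Q}(v)$ from above, set $\zeta:=e^{-\sigma N/2}$ and $\eta:=e^{-\varepsilon N/2}\zeta$, and split
\[
v=v_1+v_2,\qquad v_1:=\max\{-\eta,\min\{v,\eta\}\}.
\]

Let $q$ and $K$ be as in Lemma \ref{lem:hyper}. By (i), $K|v|_2^2/\eta^2\leq e^{-\varepsilon N}$. Hence
\[
|v_2|_2^2\leq\eta^{2-q}|v|_q^q\leq\left(K|v|_2^2/\eta^2\right)^{\frac{q-2}2}|v|_2^2\leq e^{-\varepsilon(q-2)N/2}|U|_2^2.
\]
Moreover, $|\nabla v_2|_2^2=\int_\Omega(-\Delta v)v_2\leq e^\varepsilon\lambda|U|_2|v_2|_2$. Together with (ii), this gives
\begin{equation}\label{tail}
|\mathcal{Q}(v_2)|\leq C\lambda e^{-cN}|U|_2^2.
\end{equation}

Next, the equation for $u$ yields
\[
\mathcal{Q}(v_1)=\lambda\int_\Omega\chi|u|^{p-2}uv_1+\int_\Omega hv_1.
\]
Where $|u|\leq\zeta$ we have $\chi|u|^{p-1}|v_1|\leq\zeta^{p-2}|U||v|$. Where $|u|>\zeta$ we have $|v_1|\leq\eta\leq e^{-\varepsilon N/2}|u|$. Thus
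\[
\int_\Omega\chi|u|^{p-1}|v_1|\leq\left(\zeta^{p-2}+Me^{-\varepsilon N/2}\right)|U|_2^2.
\]
Finally, H\"older's inequality, Lemma \ref{lem:hyper} and (iii) give
\[
\int_\Omega|hv_1|\leq|h|_2\,(K|E|)^{\frac12-\frac1q}|v|_2\leq M\lambda e^{-\varepsilon(\frac12-\frac1q)N}|U|_2^2.
\]
These two estimates, together with \eqref{lower} and \eqref{tail}, give the stated bound for $\delta$.
\end{proof}

\section{Nonexistence of solutions in starshaped domains}\label{sec:star}

We denote by $\nu$ the outer unit normal to $\partial\Omega$.

\begin{lemma}\label{lem:poh}
Let $Y$ be a smooth vector field on $\overline\Omega$ such that $Y\cdot\nu\geq0$ on $\partial\Omega$ and $\mathrm{d}Y[\xi]\cdot\xi\leq|\xi|^2$ for all $\xi\in\mathbb{R}^N$. Let $\omega$ be a smooth positive function on $\overline\Omega$, and set $X:=\omega Y$ and $a:=\frac12\dv X-\omega$. Then every solution of \eqref{norm} satisfies
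\[
-\int_\Omega(Y\cdot\nabla u)(\nabla\omega\cdot\nabla u)+\frac12\int_\Omega u^2\Delta a+\lambda\int_\Omega\Big(\frac{\dv X}d-\omega\Big)|u|^p\leq\lambda\int_\Omega\omega u^2.
\]
\end{lemma}

\begin{proof}
Let $f(u)$ be the right-hand side of \eqref{norm} and $F(u):=\lambda(\frac12u^2+\frac1p|u|^p)$. Multiplying the equation by $X\cdot\nabla u$ and by $au$, we obtain the identities \cite{ps}
\begin{align*}
\frac12\int_{\partial\Omega}|\nabla u|^2X\cdot\nu&=\int_\Omega\Big(\dv X\,\big(F(u)-\tfrac12|\nabla u|^2\big)+\mathrm{d}X[\nabla u]\cdot\nabla u\Big),\\
\int_\Omega a|\nabla u|^2&=\int_\Omega\Big(auf(u)+\tfrac12u^2\Delta a\Big).
\end{align*}
Since $\frac12\dv X=a+\omega$ and the boundary term is nonnegative,
\[
\int_\Omega\Big(\omega|\nabla u|^2-\mathrm{d}X[\nabla u]\cdot\nabla u+\tfrac12u^2\Delta a+auf(u)-F(u)\dv X\Big)\leq0.
\]
It remains to note that $\omega|\xi|^2-\mathrm{d}X[\xi]\cdot\xi\geq-(Y\cdot\xi)(\nabla\omega\cdot\xi)$ and, as $\frac1d=\frac12-\frac1p$,
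\[
auf(u)-F(u)\dv X=-\lambda\omega u^2+\lambda\Big(\frac{\dv X}d-\omega\Big)|u|^p.\qedhere
\]
\end{proof}

In the rest of this section $\Omega\subset B_R$ is starshaped with respect to $0$, $d<N$, and $u$ is a nontrivial solution of \eqref{norm}. We write $r:=|x|$. For integers $0\leq j<N/2$ we set
\[
m_j:=\int_\Omega r^{-2j}u^2,\qquad\text{and}\qquad s_j:=\frac{m_{j-1}}{m_j}\quad\text{if }j\geq1.
\]
The following lemma is the key step.

\begin{lemma}\label{lem:moments}
If $0\leq2j\leq N-d$, then
\begin{equation}\label{Lp}
\frac{N-2j-d}d\int_\Omega r^{-2j}|u|^p\leq m_j.
\end{equation}
If in addition $j\geq1$, then
\begin{equation}\label{rec}
s_j-s_{j+1}\geq\frac{2j}\lambda.
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:poh} with $Y=x$ and $\omega=(r^2+\epsilon)^{-j}$, and let $\epsilon\to0$. Since $d>2$, we have $2j+2<N$. So dominated convergence applies, and the integrations by parts below produce no term at the origin.

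Set $b:=\frac N2-1-j$. In the limit we have $\dv X=(N-2j)r^{-2j}$, $a=br^{-2j}$ and $\frac12\Delta a=-2jb^2r^{-2j-2}$. Therefore
\[
2j\left(\int_\Omega r^{-2j}(\partial_ru)^2-b^2m_{j+1}\right)+\lambda\frac{N-2j-d}d\int_\Omega r^{-2j}|u|^p\leq\lambda m_j.
\]
The constant $b^2$ is exactly the one in the weighted Hardy inequality. Indeed, if $g:=\partial_ru+bu/r$, an integration by parts shows that the expression in parentheses equals $\int_\Omega r^{-2j}g^2$. This proves \eqref{Lp}, and also
\begin{equation}\label{fisher}
2j\int_\Omega r^{-2j}g^2\leq\lambda m_j.
\end{equation}

Integrating by parts again, we find
\[
\int_\Omega r^{-2j}g\,\frac ur=0,\qquad\int_\Omega r^{-2j}g\,ru=-m_j.
\]
Hence $\int_\Omega r^{-2j}gu\,(r-s_{j+1}/r)=-m_j$. On the other hand,
\[
\int_\Omega r^{-2j}u^2\Big(r-\frac{s_{j+1}}r\Big)^2=m_{j-1}-2s_{j+1}m_j+s_{j+1}^2m_{j+1}=m_j(s_j-s_{j+1}).
\]
The Cauchy-Schwarz inequality and \eqref{fisher} now give $2jm_j^2\leq\lambda m_j^2(s_j-s_{j+1})$.
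\end{proof}

\begin{proposition}\label{prop:mass}
If $J:=\lfloor\frac N2-d\rfloor\geq1$, then
\[
|u|_2^2\leq N|B_R|\prod_{j=1}^J\left(1-\frac{j(j-1)}{\lambda R^2}\right),
\]
and all factors in the product are positive.
\end{proposition}

\begin{proof}
Since $s_1\leq R^2$, inequality \eqref{rec} gives $0<s_j\leq R^2-j(j-1)/\lambda$ for $1\leq j\leq J$. Since $N-2J\geq2d$, inequality \eqref{Lp} gives $\int_\Omega r^{-2J}|u|^p\leq m_J$. By H\"older's inequality,
\[
m_J\leq m_J^{2/p}\Big(\int_{B_R}r^{-2J}\Big)^{1-2/p},
\]
so $m_J\leq NR^{-2J}|B_R|$. The claim follows because $m_0=m_Js_1\cdots s_J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $c<1$, so that $p$ is supercritical. Pohozaev's identity then shows that $\lambda>0$. Let $u$ be a nontrivial solution of \eqref{norm}. Note that $N>2/c$, because $d>2$. So $N$ is large if $c$ is small.

The $j$-th factor in Proposition \ref{prop:mass} is at most $1-t_j^2/\theta$, where $t_j:=2(j-1)/N$, and $t_J\geq1-4d/N$. As $\log(1-t^2/\theta)$ is nonpositive and decreasing in $t$, we deduce from \eqref{vol} that
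\[
\frac1N\log\frac{|u|_2^2}{V_\lambda}\leq\frac{\log N}N+\frac12\log\theta+\frac12\int_0^{1-4d/N}\log\Big(1-\frac{t^2}\theta\Big)dt.
\]
The right-hand side tends to $-\Phi(\theta)$ as $d/N\to0$. Fix $\varepsilon>0$ with $\sigma+3\varepsilon<\Phi(\theta)$. If $c$ is small enough, then $|u|_2^2\leq e^{-(\sigma+3\varepsilon)N}V_\lambda$.

Moreover, \eqref{Lp} with $j=0$ and the equation give
\[
|u|_p^p\leq\frac d{N-d}|u|_2^2,\qquad|\nabla u|_2^2\leq\frac N{N-d}\lambda|u|_2^2.
\]
Thus, for small $c$, Proposition \ref{prop:small} applies with $\chi\equiv1$ and $M=1$. After decreasing $c$ once more, we obtain the conclusion.
\end{proof}

\section{Existence and nonexistence of solutions in the ball}\label{sec:ball}

We begin with a quantitative form of bifurcation to the left of an eigenvalue. It is obtained by the usual method of truncation.

\begin{proposition}\label{prop:exist}
Let $\Omega\subset B_R$, $\theta\geq1$ and $0<\lambda\leq\theta N^2/(4R^2)$. Let $(1+\tau)\lambda$ be the smallest eigenvalue of $\Omega$ which is larger than $\lambda$. If, for some $L>0$,
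\begin{equation}\label{gap}
\tau<LP^{-N/d},\qquad\text{where }P:=\frac{e^2}8\,p\,\theta\,(1+L),
\end{equation}
then $\lambda\in\mathcal{S}_p(\Omega)$.
\end{proposition}

\begin{proof}
Since $P>1$, we have $\tau<L$. Changing $L$ slightly, we may assume that $\Lambda:=(1+L)\lambda$ is not an eigenvalue. Set $T:=L^{1/(p-2)}$, $g(s):=\min\{|s|^{p-2},L\}s$ and $G(s):=\int_0^sg$. The functional
\[
I(u):=\int_\Omega\Big(\tfrac12|\nabla u|^2-\tfrac\lambda2u^2-\lambda G(u)\Big),\qquad u\in H^1_0(\Omega),
\]
satisfies the Palais-Smale condition, because $g(s)-Ls$ is bounded and $\Lambda\notin\spec(\Omega)$.

Let $Z$ be the span of the eigenfunctions with eigenvalues at most $\lambda$, and let $\phi$ be an eigenfunction for $(1+\tau)\lambda$. Then $I\leq0$ on $Z$, and $I$ has a positive infimum on a small sphere in $Z^\perp$. Also, $I\to-\infty$ at infinity in $Z\oplus\mathbb{R}\phi$, since $\tau<L$. The linking theorem \cite[Theorem 5.3]{ra} yields a critical point $u$ with
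\[
0<I(u)\leq\max_{Z\oplus\mathbb{R}\phi}I\leq\lambda|\Omega|\max_{s\in\mathbb{R}}\Big(\frac\tau2s^2-G(s)\Big)=\frac\lambda d|\Omega|\tau^{d/2}.
\]
By elliptic regularity, $u\in\mathcal{C}^2(\overline\Omega)$. Since $I'(u)u=0$ and $\frac12sg(s)-G(s)=\frac1d\min\{|s|,T\}^p$, we have
\begin{equation}\label{energy}
\int_\Omega\min\{|u|/T,1\}^p\leq|\Omega|(\tau/L)^{d/2}.
\end{equation}

Kato's inequality gives $-\Delta|u|\leq\Lambda|u|$. Hence $|u|\leq e^{\Lambda t}H_t*|u|$ for all $t>0$. Take $t=N/(2p\Lambda)$. From H\"older's inequality, \eqref{heat} and $(p')^{p-1}\geq2$ we get
\[
|u|_\infty^p\leq\Big(\frac{ep\Lambda}{4\pi N}\Big)^{N/2}|u|_p^p=\Big(\frac P\theta\Big)^{N/2}\frac{|u|_p^p}{V_\lambda}.
\]
If $|u|_\infty>T$, then $\min\{|u|/T,1\}\geq|u|/|u|_\infty$. So \eqref{energy} and \eqref{vol} give $1\leq P^{N/2}(\tau/L)^{d/2}$, contradicting \eqref{gap}. Therefore $|u|\leq T$, and $u$ solves \eqref{norm}.
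\end{proof}

We recall some facts about the unit ball. Its eigenvalues are the numbers $j_{l+N/2-1,\,i}^2$ with $l\geq0$ and $i\geq1$, where $j_{\gamma,i}$ is the $i$-th positive zero of the Bessel function $J_\gamma$. For $\gamma\geq\frac12$ one has $j_{\gamma,i}\geq\max\{\gamma,i\pi\}$, and $j_{\gamma,1}/\gamma\to1$ as $\gamma\to\infty$. In particular, at most $N^2$ distinct eigenvalues lie below $N^2$.

The number $\mu_l:=j^2_{l+N/2-1,1}$ is the first radial eigenvalue of $-\Delta+l(l+N-2)r^{-2}$. Since $r\leq1$, it follows that $\mu_{l+1}-\mu_l\geq N-1$. Also, $\mu_0=\lambda_1$ and $\mu_1=\lambda_2$.

\begin{proof}[Proof of Corollary \ref{cor:ball}]
The covering follows from Theorem \ref{thm:main} with $\theta=\frac43$, and from the count of eigenvalues above. For large $N$ we have $\mu_l<N^2/3$ whenever $l\leq N/20$. By Proposition \ref{prop:exist}, $\mathcal{S}_p(B)$ contains an interval ending at each of these $\mu_l$. No two of these intervals lie in the same component, because the total length of the covering is less than $1$.
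\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
(a): The inequality of Payne, P\'olya and Weinberger, $\lambda_{m+1}\leq(1+\frac4N)\lambda_m$ (see \cite{th}), shows that $\tau\leq4/N$ whenever $\lambda\geq\lambda_1$. Also,
\[
\frac Nd=\frac{(p-2)N}{2p}\leq\frac\kappa4\log N,\qquad\frac\kappa4\log\frac{e^2}4=\frac\kappa{\kappa_*}<1.
\]
Fix $\theta>1$ close to $1$ and $L>0$ small. Since $p\to2$ as $N\to\infty$, there is $\delta>0$ such that $\frac\kappa4\log P\leq1-\delta$ for large $N$. Then $LP^{-N/d}\geq LN^{\delta-1}>4/N$ for large $N$, and Proposition \ref{prop:exist} applies.

(b): Since $\kappa\Phi(1)/2>1$, we may choose $\theta\in(1,\frac43]$, $\sigma<\Phi(\theta)$ and $\delta>0$ such that $\sigma\kappa/2>1+\delta$. We have $d/N\leq2/N+4/(\kappa\log N)\to0$. So Theorem \ref{thm:main} shows that, for large $N$, a nontrivial solution can exist only if
\[
\dist(\lambda,\spec(B))\leq CN^2\big(N^{-\sigma\kappa/2}+e^{-cN}\big)<N^{1-\delta}.\qedhere
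\]
\end{proof}

\section{Nonexistence of solutions in Passaseo's domains}\label{sec:torus}

In this section $\Omega=\Omega_k$ and $p\geq2^*_{N,k}$, that is, $d\leq n$. The role of the origin is now played by the inner sphere $\{|y|=\alpha,\ z=0\}$. Set
\[
r:=|y|,\qquad\rho^2:=(r-\alpha)^2+|z|^2,\qquad\ell:=\beta-\alpha,\qquad Y:=\tfrac12\nabla\rho^2=\Big(\big(1-\tfrac\alpha r\big)y,\,z\Big).
\]
Since $\Theta$ is a ball, we have $\rho^2\leq\ell(r-\alpha)\leq\ell^2$ in $\Omega$ and $Y\cdot\nu\geq0$ on $\partial\Omega$. The symmetric matrix $\mathrm{d}Y$ has the eigenvalue $1$ with multiplicity $n$, and the eigenvalue $1-\alpha/r$ with multiplicity $k$. Thus Lemma \ref{lem:poh} applies to $Y$, and
\begin{equation}\label{D}
D:=\dv Y=n+k\Big(1-\frac\alpha r\Big)\geq n+2k\tau_0\rho^2,\qquad\tau_0:=\frac1{2\ell\beta}.
\end{equation}

There are no nontrivial solutions for $\lambda\leq0$, by \cite[Theorem 3.2]{cps}. So we fix $\theta_1\in(1,\beta^2/\alpha^2)$ and let $u$ be a nontrivial solution of \eqref{norm} with $0<\lambda\leq\theta_1N^2/(4\beta^2)$. Throughout, $k$ is large, and $C$, $c$ and the constants implied by $O(\cdot)$ are positive and depend only on $\Theta$ and $\theta_1$.

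\begin{lemma}\label{lem:away}
We have $ck^2\leq\lambda\leq Ck^2$. There is $r_1\in(\alpha,\beta)$, depending only on $\Theta$ and $\theta_1$, such that $\int_{\{r>r_1\}}u^2\geq c|u|_2^2$.
\end{lemma}

\begin{proof}
Take $\omega\equiv1$ in Lemma \ref{lem:poh}. Since $\Delta D=k(k-2)\alpha r^{-3}$ and $D\geq d$,
\[
\frac{k(k-2)}4\int_\Omega\frac\alpha{r^3}u^2\leq\lambda|u|_2^2\leq\frac{\theta_1N^2}{4\beta^2}|u|_2^2.
\]
This gives the bounds for $\lambda$. The second claim follows if $r_1$ is chosen so that $\alpha r_1^{-3}>\theta_1\beta^{-2}$.
\end{proof}

\begin{lemma}\label{lem:torusmass}
There is $c_0>0$, depending only on $\Theta$ and $\theta_1$, such that
\[
\int_\Omega\rho^2|u|^p\leq\frac Ck|u|_2^2\qquad\text{and}\qquad|u|_2^2\leq Ce^{-c_0k}|\mathbb{S}^k|\beta^k.
\]
\end{lemma}

\begin{proof}
For $\tau\in[0,\tau_0]$ set
\[
\omega:=e^{-k\tau\rho^2/2},\qquad b:=D-k\tau\rho^2,\qquad g:=Y\cdot\nabla u+\frac b2u,\qquad Z(\tau):=\int_\Omega\omega u^2.
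\]
Then $\nabla\omega=-k\tau\omega Y$, $\dv(\omega Y)=\omega b$ and $\Delta\omega=-k\tau\omega b$. Moreover, $b$ and $\nabla b$ are $O(k)$, and $\Delta b=O(k^2)$. Hence $a=\frac12\omega(b-2)$ satisfies
\[
\tfrac12\Delta a=-\tfrac14k\tau\omega b^2+O(k^2)\,\omega.
\]
An integration by parts gives
\[
\int_\Omega\omega g^2=\int_\Omega\omega(Y\cdot\nabla u)^2-\frac14\int_\Omega\omega b^2u^2-\frac12\int_\Omega\omega(Y\cdot\nabla b)u^2.
\]
By \eqref{D}, $b/d-1\geq k\tau_0\rho^2/n$. So Lemmas \ref{lem:poh} and \ref{lem:away} yield
\begin{equation}\label{torusineq}
\tau\int_\Omega\omega g^2\leq CkZ(\tau),\qquad\int_\Omega\omega\rho^2|u|^p\leq\frac CkZ(\tau).
\end{equation}
Taking $\tau=0$ proves the first claim.

Set $s(\tau):=Z(\tau)^{-1}\int_\Omega\omega\rho^2u^2\in(0,\ell^2]$. Then
\[
\frac{Z'}Z=-\frac k2s,\qquad s'=-\frac k{2Z}\int_\Omega\omega u^2(\rho^2-s)^2.
\]
Since $\dv(u^2\omega Y)=2\omega ug$ and $Y\cdot\nabla\rho^2=2\rho^2$, we have $\int_\Omega\omega ug(\rho^2-s)=-sZ$. The Cauchy-Schwarz inequality and \eqref{torusineq} give $\tau s^2\leq-Cs'$. Hence $1/s(\tau)\geq\ell^{-2}+c\tau^2$. So $\int_0^{\tau_0}s\leq\tau_0\ell^2-2c_0$ for some $c_0>0$, and
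\begin{equation}\label{growth}
|u|_2^2=Z(0)\leq Z(\tau_0)\,e^{k\tau_0\ell^2/2-c_0k}.
\end{equation}

Now take $\tau=\tau_0$. By \eqref{torusineq}, $\int_\Omega\omega\rho^2|u|^p\leq Z(\tau_0)$ for large $k$. As $\frac4{p-2}=d-2$, H\"older's inequality gives
\[
Z(\tau_0)\leq\int_\Omega\omega\rho^{2-d}=|\mathbb{S}^k|\int_\Theta\big(re^{-\tau_0\rho^2/2}\big)^k\rho^{2-d}\,dr\,dz.
\]
We have $r\leq\alpha+\rho$. The function $(\alpha+\rho)e^{-\tau_0\rho^2/2}$ is increasing on $[0,\ell]$, because $\tau_0\ell\beta<1$. Also, $\int_\Theta\rho^{2-d}\leq C$, because $2<d\leq n$. Therefore $Z(\tau_0)\leq C|\mathbb{S}^k|\beta^ke^{-k\tau_0\ell^2/2}$. Combined with \eqref{growth}, this proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Fix a smooth function $\chi=\chi(r)$ with values in $[0,1]$, which vanishes near $r=\alpha$ and equals $1$ for $r\geq r_1$. We verify the hypotheses of Proposition \ref{prop:small} for $U=\chi u$.

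By Lemma \ref{lem:away}, $|u|_2\leq C|U|_2$. Since $\chi\leq C\rho^2$, Lemma \ref{lem:torusmass} gives $\int_\Omega\chi|u|^p\leq\frac Ck|U|_2^2$. For any Lipschitz function $\psi$, testing \eqref{norm} with $\psi^2u$ gives
\[
|\nabla(\psi u)|_2^2=\lambda\int_\Omega\psi^2(u^2+|u|^p)+\int_\Omega|\nabla\psi|^2u^2.
\]
Taking $\psi=\chi$, we obtain $|\nabla U|_2^2\leq(1+C/k)\lambda|U|_2^2$. Taking $\psi=\rho$, we obtain $|\rho\nabla u|_2\leq Ck|u|_2$. As $|\nabla\chi|\leq C\rho$ and $|\Delta\chi|\leq Ck$, it follows that
\[
|h|_2\leq Ck|u|_2\leq C\lambda|U|_2.
\]
Moreover, $h$ vanishes outside $E:=\Omega\cap\{r\leq r_1\}$, and $|E|\leq C|\mathbb{S}^k|r_1^k$.

Now assume that $\lambda\leq\theta N^2/(4\beta^2)$ with $\theta\in(1,\theta_1)$. Since $n$ is fixed, \eqref{vol} gives
\[
|\mathbb{S}^k|\beta^k\leq k^C|B_\beta|\leq k^C\theta^{N/2}V_\lambda.
\]
Choose $\theta$ so close to $1$ that $\frac12\log\theta<\min\{c_0,\log(\beta/r_1)\}$. Then there is $\varepsilon\in(0,1)$ such that, for large $k$, both $|U|_2^2$ and $|E|$ are at most $e^{-4\varepsilon N}V_\lambda$.

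Thus Proposition \ref{prop:small} applies with $\sigma=\varepsilon$ and with $M$ independent of $k$ and $p$. Since $p-2\geq\frac4{n-2}$ and $\lambda\leq Ck^2$, it yields an eigenvalue $\mu$ with $|\lambda-\mu|\leq e^{-ck}$ for large $k$, whose eigenspace is not orthogonal to $U$. If $u$ is $O(k+1)$-invariant, then so is the projection of $U$ onto this eigenspace. Hence $\mu$ is one of the $\lambda^{[k]}_m$.
\end{proof}

Let us describe the spectrum of $\Omega_k$. We expand in spherical harmonics of degree $l$ on $\mathbb{S}^k$ and multiply by $r^{k/2}$. This shows that $\spec(\Omega_k)$ is the union of the Dirichlet spectra in $\Theta$ of the operators
\[
-\Delta+\Big(\frac{k(k-2)}4+l(l+k-1)\Big)\frac1{x_1^2},\qquad l=0,1,2,\dots
\]
Only $O(k)$ of these operators have eigenvalues below $Ck^2$, and each has $O(k^n)$ of them. So the values of $\lambda$ not excluded by Theorem \ref{thm:torus} form an exponentially small subset of its range. The $\lambda^{[k]}_m$ correspond to $l=0$, and their asymptotic behavior stated in the introduction follows from the min-max principle.

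For $p=2^*_{N,k}$, Theorem 1.1 of \cite{cps} provides $\lambda^{[k]}_{m,*}\in[\lambda^{[k]}_m,\lambda^{[k]}_{m+1})$ such that an $O(k+1)$-invariant ground state exists for $\lambda\in(\lambda^{[k]}_{m,*},\lambda^{[k]}_{m+1})$, and none exists for $\lambda\in[\lambda^{[k]}_m,\lambda^{[k]}_{m,*})$. Problem 1(2) of that paper asks whether $\lambda^{[k]}_{m,*}>\lambda^{[k]}_m$ or $\lambda^{[k]}_{m,*}=\lambda^{[k]}_m$ for $m\geq1$.

\begin{corollary}\label{cor:gs}
For each $m\geq1$ and all large enough $k$, the thresholds of $\Omega_k$ satisfy
\[
\lambda^{[k]}_{m+1}-\lambda^{[k]}_{m,*}\leq2e^{-ck}.
\]
In particular, $\lambda^{[k]}_{1,*}>\lambda^{[k]}_1$ for all large $k$.
\end{corollary}

\begin{proof}
Invariant ground states solve a problem with critical growth in $\Theta$, so they are classical solutions. By Theorem \ref{thm:torus}, every point of $(\lambda^{[k]}_{m,*},\lambda^{[k]}_{m+1})$ lies within $e^{-ck}$ of $\lambda^{[k]}_m$ or of $\lambda^{[k]}_{m+1}$. This gives the estimate. Since $\Theta$ and the potential $k(k-2)/(4x_1^2)$ are convex, the fundamental gap theorem \cite{ac} gives $\lambda^{[k]}_2-\lambda^{[k]}_1\geq3\pi^2/\ell^2$. The last assertion follows.
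\end{proof}

\section{Comments and open questions}\label{sec:open}

Our nonexistence results require a high dimension, and they cover a bounded range of $\lambda/\lambda_1$. They also do not distinguish between the two sides of an eigenvalue. This leaves the following questions.

\begin{problem}
Regarding problem \eqref{prob} in the unit ball:
\begin{enumerate}
\item Does $\mathcal{S}_p(B)$ omit some $\lambda>\lambda_1$ in every dimension $N\geq3$, if $p$ is large?
\item For fixed $N$ and supercritical $p$, does $\mathcal{S}_p(B)$ contain a half-line?
\item In the situation of Corollary \ref{cor:ball}, can a nontrivial solution exist at $\lambda_1$, or immediately to its right?
\end{enumerate}
\end{problem}

\begin{problem}
Regarding Theorem \ref{thm:main}:
\begin{enumerate}
\item Does a similar estimate hold for every fixed $\theta$?
\item Does it hold near $\lambda_1(\Omega)$ for every convex domain $\Omega$?
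\end{enumerate}
\end{problem}

Proposition \ref{prop:mass} shows that the mean of $u^2$ over $B_R$ is exponentially small for every fixed $\theta$. The restriction on $\theta$ arises only when $|B_R|$ is compared with $V_\lambda$.

\end{document}
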